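\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\V}{{\mathcal V}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title[A direct proof of the expansion theorem]{A direct proof of the eigenfunction expansion theorem for the inverse-square potential}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For $-1<\kappa<1$, the expression $-\partial_r^2+(\kappa^2-1/4)r^{-2}$ has a one-parameter family of self-adjoint realizations in $L_2(0,\infty)$. Smirnov diagonalized all of them by integral transformations whose kernels and spectral measures are continuous in $\kappa$, including at $\kappa=0$. We give a short proof of this theorem that needs no general expansion theorem, no Green's function, and no theory of singular boundary conditions. Suitably normalized Macdonald functions have the same scalar products as the fractions $(E-z)^{-1}$, and both systems are complete. The unitary operator taking one system to the other is the required transformation. The classification of the realizations and the continuity of the measures follow from the same formulas.
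\end{abstract}

\maketitle

\section{Introduction}
\label{intro}

The subject of this paper is the Schr\"odinger equation
\begin{equation}\label{eq}
-f''(r)+q_\kappa(r)f(r)=zf(r),\qquad q_\kappa(r)=\frac{\kappa^2-1/4}{r^2},
\end{equation}
on the half-axis $\R_+=(0,\infty)$. For real $\kappa$, let $h_\kappa$ be the closure in $L_2(\R_+)$ of the operator $f\mapsto -f''+q_\kappa f$ defined on $C_0^\infty(\R_+)$. If $-1<\kappa<1$, then $h_\kappa$ has infinitely many self-adjoint extensions, each with its own expansion in solutions of~(\ref{eq}).

These expansions go back to Titchmarsh (Chap.~4 in~\cite{Titchmarsh}) and were treated by means of extension theory in~\cite{Meetz,GTV}. Smirnov~\cite{Smirnov} found a parametrization in which they pass continuously through $\kappa=0$. He later included negative $\kappa^2$ and proved smooth dependence on the parameters~\cite{Smirnov2}. Derezi\'nski and Richard~\cite{DR} studied complex coupling constants and complex boundary conditions. Our aim is a simpler proof of the main results of~\cite{Smirnov}, which we now recall.

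For $\kappa,z\in\C$, the Bessel series\footnote{As in~\cite{Smirnov}, $u(z|r)$ stands for the value at $r$ of a function $u(z)$ on $\R_+$.}
\begin{equation}\label{series}
u^\kappa(z|r)=\sqrt r\,\sum_{n=0}^\infty\frac{(-z)^n(r/2)^{2n+\kappa}}{n!\,\Gamma(\kappa+n+1)}
\end{equation}
solves~(\ref{eq}), and so does $u^{-\kappa}(z)$. Given $\vartheta\in\R$, we put
\begin{equation}\label{utheta}
u^\kappa_\vartheta(z)=\frac{u^\kappa(z)\sin\vartheta_+-u^{-\kappa}(z)\sin\vartheta_-}{\sin\pi\kappa},\qquad
\vartheta_\pm=\vartheta\pm\frac{\pi\kappa}{2}.
\end{equation}
The numerator is holomorphic in $(\kappa,r)$ for $\Re r>0$ and vanishes at $\kappa=0$. Hence, $u^\kappa_\vartheta(z|r)$ extends to a holomorphic function in the domain $|\kappa|<1$, $\Re r>0$. This defines $u^0_\vartheta(z)$ and shows that it also solves~(\ref{eq}).

Let $-1<\kappa<1$ and $\vartheta\in\R$. For $E>0$, we put
\begin{equation}\label{density}
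\begin{split}
\omega_{\kappa,\vartheta}(E)&=\frac12\,\frac{\sin^2\pi\kappa}{E^{-\kappa}\sin^2\vartheta_+-2\cos\pi\kappa\sin\vartheta_+\sin\vartheta_-+E^\kappa\sin^2\vartheta_-},\quad\kappa\neq0,\\
\omega_{0,\vartheta}(E)&=\frac12\,\frac{1}{(\cos\vartheta-\pi^{-1}\log E\,\sin\vartheta)^2+\sin^2\vartheta}.
\end{split}
\end{equation}
The measure $\V_{\kappa,\vartheta}$ on $\R$ is equal to $\omega_{\kappa,\vartheta}(E)\,dE$ on $(0,\infty)$. It vanishes on $(-\infty,0]$ unless\footnote{Since $\sin\vartheta_+\sin\vartheta_-=\sin^2\vartheta-\sin^2(\pi\kappa/2)$, inequality~(\ref{bound}) is equivalent to the condition $\vartheta\in(\pi|\kappa|/2,\pi-\pi|\kappa|/2)+\pi\Z$ used in~\cite{Smirnov}.}
\begin{equation}\label{bound}
\sin\vartheta_+\sin\vartheta_->0.
\end{equation}
If (\ref{bound}) holds, then its restriction to $(-\infty,0]$ is the mass $\mu_{\kappa,\vartheta}$ placed at the point $E_{\kappa,\vartheta}$, where
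\begin{equation}\label{atom}
\begin{aligned}
E_{\kappa,\vartheta}&=-\left(\frac{\sin\vartheta_+}{\sin\vartheta_-}\right)^{1/\kappa},&\qquad
\mu_{\kappa,\vartheta}&=\frac{\pi|E_{\kappa,\vartheta}|\sin\pi\kappa}{2\kappa\sin\vartheta_+\sin\vartheta_-},\quad\kappa\neq0,\\
E_{0,\vartheta}&=-e^{\pi\cot\vartheta},&
\mu_{0,\vartheta}&=\frac{\pi^2|E_{0,\vartheta}|}{2\sin^2\vartheta}.
\end{aligned}
\end{equation}

Let $L_2^c(\R_+)$ be the space of square-integrable functions with compact support in $\R_+$. The following two statements are Theorems~3 and~4 in the arXiv version of~\cite{Smirnov}.

\begin{theorem}\label{t_main}
Let $-1<\kappa<1$.
\begin{itemize}
\item[$1.$] For each $\vartheta\in\R$, exactly one unitary operator $U_{\kappa,\vartheta}\colon L_2(\R_+)\to L_2(\R,\V_{\kappa,\vartheta})$ satisfies
\begin{equation}\label{transform}
(U_{\kappa,\vartheta}\psi)(E)=\int_0^\infty u^\kappa_\vartheta(E|r)\psi(r)\,dr\qquad\text{$\V_{\kappa,\vartheta}$-a.e.}
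\end{equation}
for all $\psi\in L_2^c(\R_+)$.
\item[$2.$] If $\mathcal T$ is the multiplication by $E$ in $L_2(\R,\V_{\kappa,\vartheta})$, then $h_{\kappa,\vartheta}=U_{\kappa,\vartheta}^{-1}\mathcal T U_{\kappa,\vartheta}$ is a self-adjoint extension of $h_\kappa$.
\item[$3.$] The map $\vartheta\mapsto h_{\kappa,\vartheta}$ induces a bijection of $\R/\pi\Z$ onto the set of all self-adjoint extensions of $h_\kappa$.
\end{itemize}
\end{theorem}

\begin{theorem}\label{t_cont}
For a compactly supported bounded Borel function $\varphi$ on $\R$, let $P_\varphi(\kappa,\vartheta)=\int\varphi\,d\V_{\kappa,\vartheta}$. Then $P_\varphi$ is a Borel function on $(-1,1)\times\R$ and is bounded on $[-\alpha,\alpha]\times\R$ whenever $0\leq\alpha<1$. If $\varphi$ is continuous, then so is $P_\varphi$.
\end{theorem}

The earlier proofs known to us start from a boundary value problem and extract the expansion from its resolvent, either directly or through a general theorem. In~\cite{Smirnov,Smirnov2}, the extensions are described by the limit point and limit circle theory, and unitarity is taken from the theory of singular $m$-functions~\cite{GZ,KST}. In~\cite{DR}, the resolvent kernel and its boundary values in weighted spaces are computed, with a separate analysis for $\kappa=0$.

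We construct the unitary operator first. For $z$ outside the support of $\V_{\kappa,\vartheta}$, the square-integrable solution $g(z)$ of~(\ref{eq}) can be normalized so that
\begin{equation}\label{gram}
\int_0^\infty g(z|r)g(z'|r)\,dr=\int\frac{d\V_{\kappa,\vartheta}(E)}{(E-z)(E-z')}.
\end{equation}
The left-hand side is a Wronskian, and the right-hand side is a sum of two residues. Since both systems of functions in~(\ref{gram}) are complete, the correspondence $g(z)\mapsto(E-z)^{-1}$ extends to a unitary operator. The functions $g(z)$ remain complete in spaces with an exponential weight, where the integral in~(\ref{transform}) is a continuous functional of $\psi$. It therefore suffices to check~(\ref{transform}) for $\psi=g(z)$, and this is one more Wronskian. The spectral theorem, Stone's formula, the Stieltjes inversion formula, and the unitarity of the Hankel transformation are not used, and the domains of the operators never have to be described.

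The idea of sending deficiency vectors to the fractions $(E-z)^{-1}$ is classical. It underlies the functional model of a symmetric operator with deficiency indices $(1,1)$ (see~\cite{Donoghue} and the account in~\cite{MT}) and is familiar in the spectral theory of differential equations (see Chap.~9 in~\cite{CL} and Chap.~3 in~\cite{Remling}). The Weyl functions of this abstract theory were computed for Bessel operators in~\cite{AB,GLNPS}. We use none of these results. Our contribution is the observation that, for the inverse-square potential, the model can be built and identified with~(\ref{transform}) by hand, and that both theorems then follow. The solution $v$ and the function $m/\pi$ below are those of~\cite{Smirnov}, where the pole and the boundary values of the latter are also calculated.

Section~\ref{s_compl} contains the two completeness lemmas. In Sec.~\ref{s_eig}, we derive~(\ref{gram}) and prove Theorem~\ref{t_main}. Theorem~\ref{t_cont} is proved in Sec.~\ref{s_cont}. An estimate of the solutions~(\ref{utheta}) near the origin is verified in Appendix~\ref{app}.

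\section{Two complete systems of functions}
\label{s_compl}

In this section and the next, we fix $\kappa\in(-1,1)$ and $\alpha\in(|\kappa|,1)$. Powers and logarithms take their principal values. We need the following standard properties of the modified Bessel functions in the half-plane $\Re\zeta>0$ (see Secs.~10.25, 10.27, 10.30, 10.32, and~10.40 in~\cite{NIST}):
\begin{align}
&K_\kappa=\frac\pi2\,\frac{I_{-\kappa}-I_\kappa}{\sin\pi\kappa}\quad(\kappa\neq0),\qquad K_0=\lim_{\kappa\to0}K_\kappa,\label{Kdef}\\
&K_\kappa(pr)=\frac12\left(\frac r{2p}\right)^{\kappa}\int_0^\infty e^{-p^2t-r^2/(4t)}\,t^{-\kappa-1}\,dt,\qquad p,r>0,\label{Kint}\\
&I_\kappa(\zeta)\sim\frac{e^\zeta}{\sqrt{2\pi\zeta}},\qquad K_\kappa(\zeta)\sim-K'_\kappa(\zeta)\sim\sqrt{\frac{\pi}{2\zeta}}\,e^{-\zeta},\qquad\zeta\to\infty.\label{Kasym}
\end{align}
The relations~(\ref{Kasym}) are uniform in closed subsectors, and $K_\kappa(\zeta)=O(|\zeta|^{-\alpha})$ as $\zeta\to0$.

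For $z\in\C\setminus[0,\infty)$, we write $p=(-z)^{1/2}$, so that $\Re p>0$. The functions
\begin{equation}\label{v}
\sqrt r\,I_{\pm\kappa}(pr)=p^{\pm\kappa}u^{\pm\kappa}(z|r)\qquad\text{and}\qquad v(z|r)=\sqrt r\,K_\kappa(pr)
\end{equation}
solve~(\ref{eq}). Locally uniformly in $z$, we have $v(z|r)=O(r^{1/2-\alpha})$ at the origin, while $v(z|r)$ and $\partial_rv(z|r)$ are $O(e^{-r\Re p})$ at infinity. By dominated convergence, $z\mapsto v(z)$ is a continuous map into $L_2(\R_+)$. Since $I_\kappa$ grows exponentially, every square-integrable solution of~(\ref{eq}) is a multiple of $v(z)$.

For $N>0$, let $\mathcal H_N=L_2(\R_+,e^{2Nr}dr)$. The first lemma is a form of the classical uniqueness theorem for Meijer's $K$-transformation (cf.\ Chap.~6 in~\cite{Zemanian}).

\begin{lemma}\label{l_K}
The functions $v(-p^2)$ with $p>N$ span a dense subspace of $\mathcal H_N$, and hence of $L_2(\R_+)$.
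\end{lemma}
\begin{proof}
A continuous linear functional on $\mathcal H_N$ has the form $\psi\mapsto\int f\psi\,dr$ with $e^{-Nr}f\in L_2(\R_+)$. Suppose it vanishes on $v(-p^2)$ for all $p>N$. Since $\kappa>-1$, the integral
\[
F(t)=\int_0^\infty e^{-r^2/(4t)}\,r^{1/2+\kappa}f(r)\,dr
\]
converges absolutely and is continuous in $t>0$. The integrand in~(\ref{Kint}) is positive and $f\,v(-p^2)$ is integrable, so the Fubini theorem gives
\[
\int_0^\infty e^{-p^2t}\,t^{-\kappa-1}F(t)\,dt=0,\qquad p>N,
\]
with absolute convergence. A function whose Laplace transform converges absolutely and vanishes on a half-line is zero a.e. Hence, $F=0$. But $F(t)$ is itself a Laplace transform in the variable $r^2$, evaluated at $1/(4t)$. Hence, $f=0$ a.e.
\end{proof}

Let $\rho_z(E)=(E-z)^{-1}$. We have
\begin{equation}\label{fractions}
\rho_z\rho_{z'}=\frac{\rho_z-\rho_{z'}}{z-z'},\qquad z\neq z'.
\end{equation}
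The second lemma is a standard application of the Stone--Weierstrass theorem.

\begin{lemma}\label{l_rho}
Let $\varphi$ be a compactly supported continuous function on $\R$ and $\varepsilon>0$. There is a linear combination $R$ of products $\rho_z\rho_{z'}$ with nonreal $z\neq z'$ such that $|\varphi(E)-R(E)|\leq\varepsilon/(1+E^2)$ for all $E\in\R$.
\end{lemma}
\begin{proof}
Consider the span of the functions $\rho_z$ with nonreal $z\neq\pm i$. By~(\ref{fractions}) and its limit as $z'\to z$, the uniform closure of this span is an algebra. This algebra is closed under conjugation, separates points, and has no common zero. It therefore contains all continuous functions vanishing at infinity. Choose $S$ in the span such that $|(1+E^2)\varphi(E)-S(E)|\leq\varepsilon$ on $\R$, and put $R=S/(1+E^2)=S\cdot(\rho_i-\rho_{-i})/(2i)$.
\end{proof}

\section{Construction of the eigenfunction expansions}
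\label{s_eig}

We write $u_\vartheta$ for $u^\kappa_\vartheta$ and $W_r(f_1,f_2)=f_1(r)f_2'(r)-f_1'(r)f_2(r)$.

\begin{lemma}\label{l_zero}
Let $\vartheta,\vartheta'\in\R$ and $z,z'\in\C$. As $r\downarrow0$, we have
\[
u_\vartheta(z|r)=O(r^{1/2-\alpha}),\qquad
W_r(u_\vartheta(z),u_{\vartheta'}(z'))-\frac2\pi\sin(\vartheta'-\vartheta)=O(r^{2-2\alpha}).
\]
\end{lemma}
This is read off from the first term of~(\ref{series}); see Appendix~\ref{app}.
\medskip

For $z\in\C\setminus[0,\infty)$, we put
\begin{equation}\label{j}
j_\vartheta(z)=\frac{p^{-\kappa}\sin\vartheta_+-p^\kappa\sin\vartheta_-}{\sin\pi\kappa}.
\end{equation}
As in~(\ref{utheta}), the singularity at $\kappa=0$ is removable. Thus, $j_\vartheta(z)$ is jointly analytic in $(\kappa,\vartheta)$ and equals $\cos\vartheta-\pi^{-1}\log(-z)\sin\vartheta$ at $\kappa=0$. We have
\begin{equation}\label{vu}
v(z)=\frac\pi2\bigl(j_{\vartheta+\pi/2}(z)\,u_\vartheta(z)-j_\vartheta(z)\,u_{\vartheta+\pi/2}(z)\bigr).
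\end{equation}
Indeed, $\sin\vartheta_+\cos\vartheta_--\cos\vartheta_+\sin\vartheta_-=\sin\pi\kappa$. For $\kappa\neq0$, the expression in parentheses therefore equals $(p^{-\kappa}u^{-\kappa}(z)-p^\kappa u^\kappa(z))/\sin\pi\kappa$, and (\ref{vu}) is just~(\ref{Kdef}). The case $\kappa=0$ follows by passing to the limit.

We now fix $\vartheta\in\R$, write $\V=\V_{\kappa,\vartheta}$, and let $\Omega$ be the set of all $z\in\C\setminus[0,\infty)$ with $j_\vartheta(z)\neq0$. For $z\in\Omega$, we define
\begin{equation}\label{g}
m(z)=\frac\pi2\,\frac{j_{\vartheta+\pi/2}(z)}{j_\vartheta(z)},\qquad
g(z)=\frac{v(z)}{j_\vartheta(z)}=m(z)u_\vartheta(z)-\frac\pi2u_{\vartheta+\pi/2}(z).
\end{equation}
Replacing $z$ with $\bar z$ conjugates $j_\vartheta(z)$, $m(z)$, and $g(z)$.

Since $|q_\kappa|\leq1$ on $[1,\infty)$, the Gronwall inequality applied to~(\ref{eq}) gives the crude bound
\begin{equation}\label{growth}
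|u_\vartheta(E|r)|+|\partial_ru_\vartheta(E|r)|=O(e^{(1+|E|)r}),\qquad r\to\infty,
\end{equation}
for each $E\in\R$. We can now evaluate two integrals of Lommel type.

\begin{lemma}\label{l_int}
Let $z,z'\in\Omega$ and $E\in\R$. Then
\begin{align}
\int_0^\infty g(z|r)g(z'|r)\,dr&=\frac{m(z')-m(z)}{z'-z}&&\text{if $z\neq z'$,}\label{gg}\\
\int_0^\infty g(z|r)u_\vartheta(E|r)\,dr&=\frac1{E-z}&&\text{if $\Re p>1+|E|$.}\label{gu}
\end{align}
\end{lemma}
\begin{proof}
If $f_1$ and $f_2$ solve~(\ref{eq}) with parameters $z_1$ and $z_2$, then $\partial_rW_r(f_1,f_2)=(z_1-z_2)f_1f_2$. In both cases under consideration, $f_1f_2$ is integrable and $W_r(f_1,f_2)\to0$ at infinity, by the bounds for $v$, Lemma~\ref{l_zero}, and~(\ref{growth}). Hence,
\[
(z_2-z_1)\int_0^\infty f_1f_2\,dr=\lim_{r\downarrow0}W_r(f_1,f_2).
\]
By~(\ref{g}) and Lemma~\ref{l_zero}, this limit is $m(z')-m(z)$ in the first case and $1$ in the second.
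\end{proof}

\begin{lemma}\label{l_meas}
The set $\Omega$ is the complement in $\C$ of the support of $\V$. The function $(1+E^2)^{-1}$ is $\V$-integrable, and
\begin{equation}\label{rr}
\int\rho_z\rho_{z'}\,d\V=\frac{m(z')-m(z)}{z'-z},\qquad z,z'\in\Omega,\quad z\neq z'.
\end{equation}
\end{lemma}
\begin{proof}
By~(\ref{j}), we have
\[
m(z)=\frac\pi2\,\frac{A-Bw(z)}{C-Dw(z)},
\]
where the denominator has the same zeros as $j_\vartheta$, and $w$, the real coefficients, and $\Delta=BC-AD\neq0$ are as follows:
\[
\renewcommand{\arraystretch}{1.25}
\begin{array}{c|cccccc}
 & w(z) & A & B & C & D & \Delta\\ \hline
\kappa\neq0 & (-z)^\kappa & \cos\vartheta_+ & \cos\vartheta_- & \sin\vartheta_+ & \sin\vartheta_- & \sin\pi\kappa\\
\kappa=0 & \pi^{-1}\log(-z) & -\sin\vartheta & \cos\vartheta & \cos\vartheta & \sin\vartheta & 1
\end{array}
\]
Since $|\kappa|<1$, the function $w$ is nonreal for nonreal $z$ and on both edges of the cut $(0,\infty)$. It maps $(-\infty,0)$ bijectively onto $(0,\infty)$ if $\kappa\neq0$ and onto $\R$ if $\kappa=0$. Hence, $C-Dw$ has a zero in the cut plane or on its edges if and only if (\ref{bound}) holds, and the only zero is then $z_0=E_{\kappa,\vartheta}$. This proves the first statement.

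We have $w'(z_0)=\kappa C/(Dz_0)$ and $w(E+i0)=E^\kappa e^{-i\pi\kappa}$ for $\kappa\neq0$. For $\kappa=0$, we have $w'(z_0)=1/(\pi z_0)$ and $w(E+i0)=\pi^{-1}\log E-i$. Comparing with~(\ref{atom}) and~(\ref{density}), we find in both cases that
\begin{gather*}
\operatorname*{Res}_{z=z_0}m(z)=\frac{\pi\Delta}{2D^2w'(z_0)}=-\mu_{\kappa,\vartheta},\\
\frac{m(E+i0)-m(E-i0)}{2\pi i}=-\frac{\Delta\Im w(E+i0)}{2\,|C-Dw(E+i0)|^2}=\omega_{\kappa,\vartheta}(E),\qquad E>0.
\end{gather*}
A linear fractional function of $w$ is $O(|w|+|w|^{-1})$ as $w$ tends to $0$ or $\infty$. Therefore, $m(\zeta)=O(|\zeta|^\alpha+|\zeta|^{-\alpha})$ as $\zeta$ tends to $0$ or $\infty$, uniformly in the argument of $\zeta$.

We integrate $m(\zeta)(\zeta-z)^{-1}(\zeta-z')^{-1}$ over the boundary of the annulus $\delta<|\zeta|<1/\delta$ cut along the positive axis. The two circles contribute $O(\delta^{1-\alpha})$. As $\delta\downarrow0$, the residue theorem gives
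\[
\lim_{\delta\downarrow0}\int_\delta^{1/\delta}\frac{\omega_{\kappa,\vartheta}(E)\,dE}{(E-z)(E-z')}
=\frac{m(z')-m(z)}{z'-z}-\frac{\mu_{\kappa,\vartheta}}{(z_0-z)(z_0-z')},
\]
where the last term is absent if (\ref{bound}) fails. For $z=i$ and $z'=-i$, the integrand is positive, so $(1+E^2)^{-1}$ is $\V$-integrable. The integral therefore converges absolutely for all $z,z'\in\Omega$, and we obtain~(\ref{rr}).
\end{proof}

\begin{proof}[Proof of Theorem~$\ref{t_main}$]
1. By Lemma~\ref{l_meas}, $z\mapsto\rho_z$ is a continuous map from $\Omega$ to $L_2(\R,\V)$. Equalities~(\ref{gg}) and~(\ref{rr}) give~(\ref{gram}) for $z\neq z'$, and by continuity for all $z,z'\in\Omega$. Replacing $z$ with $\bar z$, we obtain
\[
\langle g(z),g(z')\rangle_{L_2(\R_+)}=\langle\rho_z,\rho_{z'}\rangle_{L_2(\R,\V)},\qquad z,z'\in\Omega.
\]
The functions $g(z)$ span a dense subspace of $L_2(\R_+)$ by Lemma~\ref{l_K}. The functions $\rho_z$ span a dense subspace of $L_2(\R,\V)$ by Lemma~\ref{l_rho} and~(\ref{fractions}), because compactly supported continuous functions are dense there. Hence, there is a unitary operator $U\colon L_2(\R_+)\to L_2(\R,\V)$ such that
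\begin{equation}\label{U}
Ug(z)=\rho_z,\qquad z\in\Omega.
\end{equation}

Let $\psi\in L_2^c(\R_+)$, and let $N$ be a positive integer so large that $(-\infty,-N^2)\subset\Omega$. By Lemma~\ref{l_K}, $\psi$ is the limit in $\mathcal H_N$ of linear combinations $\psi_n$ of the functions $g(-p^2)$ with $p>N$. By~(\ref{gu}) and~(\ref{U}), we have
\[
(U\psi_n)(E)=\int_0^\infty u_\vartheta(E|r)\psi_n(r)\,dr,\qquad|E|<N-1.
\]
For such $E$, the function $e^{-Nr}u_\vartheta(E|r)$ is square-integrable by Lemma~\ref{l_zero} and~(\ref{growth}). The right-hand side therefore tends to $\int u_\vartheta(E|r)\psi(r)\,dr$. The left-hand side tends to $U\psi$ in $L_2(\R,\V)$, and hence $\V$-a.e.\ along a subsequence. Since $N$ is arbitrarily large, $U$ satisfies~(\ref{transform}). Uniqueness holds because $L_2^c(\R_+)$ is dense in $L_2(\R_+)$.

\medskip\noindent
2. Let $f\in C_0^\infty(\R_+)$. Integrating by parts twice in~(\ref{transform}) and using~(\ref{eq}), we get $(Uh_\kappa f)(E)=E\,(Uf)(E)$. Thus, the self-adjoint operator $h_{\kappa,\vartheta}=U^{-1}\mathcal TU$ is defined and agrees with $h_\kappa$ on $C_0^\infty(\R_+)$. Being closed, it extends $h_\kappa$.

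\medskip\noindent
3. We use von Neumann's argument. A self-adjoint operator $H$ is determined by its Cayley transform $C_H=(H-i)(H+i)^{-1}$, which is unitary. Let $M_\pm$ be the closure of $(h_\kappa\pm i)C_0^\infty(\R_+)$. The elements of $M_\pm^\perp$ are the square-integrable distributional solutions of~(\ref{eq}) with $z=\pm i$. Such solutions are classical because $q_\kappa$ is smooth, so $M_\pm^\perp$ is spanned by $v(\pm i)$. If $H$ extends $h_\kappa$, then $C_H(h_\kappa+i)f=(h_\kappa-i)f$ for $f\in C_0^\infty(\R_+)$. Hence, $C_H$ maps $M_+$ onto $M_-$ in a way that does not depend on $H$, and
\[
C_Hv(i)=c(H)\,v(-i)
\]
for some number $c(H)$. This number determines $H$, and $|c(H)|=1$ because $v(-i)=\overline{v(i)}$.

Multiplication by $(E-i)/(E+i)$ takes $\rho_i$ to $\rho_{-i}$. By~(\ref{U}), the Cayley transform of $h_{\kappa,\vartheta}$ takes $g(i)$ to $g(-i)$, which means that
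\[
c(h_{\kappa,\vartheta})=j_\vartheta(i)\big/\overline{j_\vartheta(i)}.
\]
By~(\ref{j}), we have $j_\vartheta(i)=j_0(i)\cos\vartheta+j_{\pi/2}(i)\sin\vartheta$. The ratio $j_{\pi/2}(i)/j_0(i)$ is nonreal, because (\ref{gg}) with $\vartheta=0$ gives $\Im m(i)=\|g(i)\|^2>0$. As $\vartheta$ ranges over $\R/\pi\Z$, the line $\R j_\vartheta(i)$ therefore ranges exactly once over all lines through the origin in $\C$. Hence, $c(h_{\kappa,\vartheta})$ takes every value on the unit circle exactly once, and statement~3 follows.
\end{proof}

\section{Continuity of the measures}
\label{s_cont}

Equality~(\ref{rr}) reduces Theorem~\ref{t_cont} to the familiar principle that measures converge when their Stieltjes transforms do. In particular, there is no need to follow the point mass as it appears and disappears.

\begin{proof}[Proof of Theorem~$\ref{t_cont}$]
For nonreal $z$, the number $j_\vartheta(z)$ is nonzero and continuous in $(\kappa,\vartheta)\in(-1,1)\times\R$. Hence, $m(z)$ is also continuous in $(\kappa,\vartheta)$. By~(\ref{rr}), the function $P_R=\int R\,d\V_{\kappa,\vartheta}$ is continuous for every linear combination $R$ of products $\rho_z\rho_{z'}$ with nonreal $z\neq z'$. In particular,
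\[
Q(\kappa,\vartheta)=\int\frac{d\V_{\kappa,\vartheta}(E)}{1+E^2}
\]
is continuous. Being $\pi$-periodic in $\vartheta$, it is bounded on $[-\alpha,\alpha]\times\R$ for every $0\leq\alpha<1$. The same is true of $P_\varphi$, since $|P_\varphi|\leq Q\sup_E(1+E^2)|\varphi(E)|$.

If $\varphi$ is continuous and $R$ is chosen as in Lemma~\ref{l_rho}, then $|P_\varphi-P_R|\leq\varepsilon Q$. Thus, $P_\varphi$ is a locally uniform limit of continuous functions and is continuous.

In the general case, take a compactly supported continuous function $\chi$ with $\chi\varphi=\varphi$. Consider the class of bounded Borel functions $f$ for which $P_{\chi f}$ is Borel. It contains all bounded continuous functions and, by dominated convergence, is closed under pointwise limits of uniformly bounded sequences. It therefore contains all bounded Borel functions, including $\varphi$.
\end{proof}

\appendix
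\section{Proof of Lemma~\ref{l_zero}}
\label{app}

For fixed $r$, the left-hand sides of both estimates are holomorphic in $\kappa$ in the unit disk. By the maximum modulus principle, it suffices to prove the estimates uniformly for complex $\kappa$ on the circle $|\kappa|=\alpha$, where $1/\sin\pi\kappa$ is bounded. On this circle, (\ref{series}) gives the uniform expansions
\[
u^{\pm\kappa}(z|r)=r^{1/2\pm\kappa}\left(\frac{2^{\mp\kappa}}{\Gamma(1\pm\kappa)}+O(r^2)\right),
\]
which can be differentiated in $r$. They imply the first estimate. Since $\Gamma(1+\kappa)\Gamma(1-\kappa)=\pi\kappa/\sin\pi\kappa$, they also give
\begin{align*}
W_r(u^{\pm\kappa}(z),u^{\pm\kappa}(z'))&=O(r^{2-2\alpha}),\\
W_r(u^{\mp\kappa}(z),u^{\pm\kappa}(z'))&=\pm\frac2\pi\sin\pi\kappa+O(r^2).
\end{align*}
The second estimate now follows from~(\ref{utheta}) and the identity
\[
\sin\vartheta_+\sin\vartheta'_--\sin\vartheta_-\sin\vartheta'_+=\sin\pi\kappa\,\sin(\vartheta'-\vartheta).
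\]

\end{document}
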